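\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amsthm,amssymb,bm}

\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\cH{\mathcal{H}}
\def\cW{\mathcal{W}}
\DeclareMathOperator{\PG}{PG}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the classification of small Cameron-Liebler sets of generators in polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Boeck, Rodgers, Storme and \v{S}vob showed that, in a finite classical polar space of type I with parameter $e\geq1$, a Cameron-Liebler set of generators with parameter at most $q^{e-1}+1$ is a disjoint union of point-pencils or consists of the generators of an embedded polar space. In this article we give a short proof of their theorem. It rests on three elementary counts of weighted points, and it identifies the embedded polar space as a hyperplane section by linear algebra. The argument is the same for every rank $d\geq2$, and it applies to degree one Cameron-Liebler sets in all finite classical polar spaces.
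\end{abstract}

\section{Introduction}\label{sec:introduction}

The line classes now named after Cameron and Liebler arose in their study~\cite{cl} of the orbits of collineation groups of $\PG(n,q)$. Analogues have since been considered in many geometries; see~\cite{fi} for a common framework. For generators of finite classical polar spaces they were defined by De Boeck, Rodgers, Storme and \v{S}vob~\cite{drss}, and the first non-trivial examples were constructed in~\cite{ddr}.

The main result of~\cite{drss}, Theorem 6.7 there, concerns the polar spaces of type I with $e\geq1$. It says that a Cameron-Liebler set with parameter $x\leq q^{e-1}+1$ is a union of $x$ disjoint point-pencils, unless $x=q^{e-1}+1$ and it is the set of generators of an embedded polar space with parameter $e-1$. De Boeck and D'haeseleer~\cite[Theorem 5.5]{dh} extended this to degree one Cameron-Liebler sets in all finite classical polar spaces.

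The proof in~\cite{drss} first determines how many elements of the set meet a given generator in a subspace of each dimension. An inductive count refines these numbers to subspaces through a given point, and an average over the points of a generator then produces a point-pencil if $x<q^{e-1}+1$. The case of equality is settled by a theorem of De Beule and De Boeck~\cite{dd}, whose proof verifies the axioms of a polar space of rank at least three and applies Tits' classification.

We keep from~\cite{drss} the idea of averaging over a generator and removing point-pencils one at a time, and from~\cite{dd} the idea of looking at the set of covered points. The simplification comes from computing directly with weights on the points, the description of these sets used in~\cite{fi}. The quantity to be averaged then has an explicit formula, and the intersection numbers and their refinement are no longer needed. Moreover, the identity that gives the bound on $x$ also shows that, in case of equality, the covered points form a geometric hyperplane. Geometric hyperplanes of the kind we meet are known to be hyperplane sections: see~\cite{cs} for rank at least three, and~\cite[Theorem 1]{cgp} for a much more general statement. We do not use these results, as the case we need has a short direct proof.

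Section~\ref{sec:prelim} contains the definitions and the standard facts on which we rely. The three counts are in Section~\ref{sec:counting}. In Section~\ref{sec:classification} we deduce the classification, Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Polar spaces}

The facts in this subsection can be found in~\cite[Section 9.4]{bcn} and~\cite{taylor}. Throughout, $\cP$ is a finite classical polar space of rank $d\geq2$, defined by a non-degenerate quadratic, Hermitian or symplectic form on a vector space $V$ over $\F_q$. A $k$-space is a subspace of projective dimension $k$, so the \emph{generators} are the $(d-1)$-spaces of $\cP$. Each $(d-2)$-space of $\cP$ lies in $q^e+1$ generators, where the \emph{parameter} $e$ is as follows.
\[
\begin{array}{c|cccccc}
\cP&\cQ^+(2d-1,q)&\cH(2d-1,q)&\cW(2d-1,q)&\cQ(2d,q)&\cH(2d,q)&\cQ^-(2d+1,q)\\\hline
e&0&1/2&1&1&3/2&2
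\end{array}
\]
In the Hermitian cases $q$ is a square. For even $q$ the polar spaces $\cW(2d-1,q)$ and $\cQ(2d,q)$ are isomorphic, and we always use the second model. So \emph{$q$ is odd whenever the form is symplectic}. We say that $\cP$ is of \emph{type I} unless $e=0$ and $d$ is even, or $e=1$ and $d$ is odd.

There are $\prod_{i=0}^{d-1}(q^{e+i}+1)$ generators. Those through a point $P$ form the \emph{point-pencil} with vertex $P$, which has size $\prod_{i=0}^{d-2}(q^{e+i}+1)$. We write $[n]=\frac{q^n-1}{q-1}$, and $P^\perp$ for the set of points of $\cP$ that are equal to or collinear with $P$. Two generators are \emph{neighbours} if they meet in a $(d-2)$-space. If a point $R$ of $\cP$ is not on the generator $\pi$, then $R^\perp\cap\pi$ is a $(d-2)$-space, and $\langle R,R^\perp\cap\pi\rangle$ is the only neighbour of $\pi$ through $R$.

\begin{example}\label{embedded}
The hyperplane sections
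\[
\cQ^+(2d-1,q)\subset\cQ(2d,q),\qquad \cH(2d-1,q)\subset\cH(2d,q),\qquad \cQ(2d,q)\subset\cQ^-(2d+1,q)
\]
are embedded polar spaces of rank $d$ with parameter $e-1$.
\end{example}

\subsection*{Cameron-Liebler sets}

Let $\cL$ be a set of generators with characteristic vector $\bm{\chi}$. Its \emph{parameter} is
\[
x=\frac{|\cL|}{\prod_{i=0}^{d-2}(q^{e+i}+1)}\;.
\]
We put $\kappa=q^{\binom{d-1}{2}+e(d-1)}$. This is the number of generators disjoint to a given one in a polar space of rank $d-1$ with parameter $e$. For a real function $w$ on the points of $\cP$ and a point set $S$, we write $w(S)=\sum_{P\in S}w(P)$.

\begin{definition}[\cite{dh,drss}]
The set $\cL$ is a \emph{Cameron-Liebler set} if every generator $\pi$ is disjoint to exactly $(x-\bm{\chi}_\pi)\kappa$ elements of $\cL$. It has \emph{degree one} if there is a real function $w$ on the points, called a \emph{weight function}, with $w(\pi)=\bm{\chi}_\pi$ for every generator $\pi$.
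\end{definition}

The two notions are known to agree for polar spaces of type I. To keep the proof independent of~\cite{drss}, we recall how this follows from the spectrum of the disjointness graph.

\begin{theorem}[{see \cite{del} and \cite[Theorem 4.3.6]{vanhove}}]\label{spectrum}
Let $\Omega$ be the set of generators of $\cP$ and let $K$ be its disjointness matrix. There is a decomposition $\R^\Omega=V_0\perp\dots\perp V_d$ such that $K$ acts on $V_j$ as the scalar $(-1)^jq^{\binom d2+(d-j)(e-j)}$, the all-one vector $\bm{j}$ spans $V_0$, and the characteristic vectors of the point-pencils span $V_0\perp V_1$.
\end{theorem}

\begin{lemma}\label{weights}
If $\cL$ has a weight function $w$, then $w(\cP)=x$ and $\cL$ is a Cameron-Liebler set. Conversely, if $\cP$ is of type I, then every Cameron-Liebler set has degree one.
\end{lemma}
\begin{proof}
Summing $w(\sigma)=\bm{\chi}_\sigma$ over all generators $\sigma$ gives $w(\cP)=x$. A point outside a generator $\pi$ lies on $\kappa$ generators disjoint to $\pi$, as one sees in the quotient at that point. So summing over the generators disjoint to $\pi$ gives $\kappa\,w(\cP\setminus\pi)=(x-\bm{\chi}_\pi)\kappa$.

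Conversely, suppose that $K\bm{\chi}=\kappa(x\bm{j}-\bm{\chi})$. Since $K\bm{j}=\kappa q^{d+e-1}\bm{j}$, the vector $\bm{v}=\bm{\chi}-\frac{x}{q^{d+e-1}+1}\bm{j}$ satisfies $K\bm{v}=-\kappa\bm{v}$. The eigenvalue on $V_j$ can be written as $(-1)^j\kappa q^{(j-1)(j-d-e+1)}$. It equals $-\kappa$ only if $j=1$, or if $j$ is odd and $j=d+e-1$. The latter does not happen for type I. Hence $\bm{\chi}\in V_0\perp V_1$, so $\bm{\chi}$ is a linear combination of point-pencils. The coefficients form a weight function.
\end{proof}

\section{Counting results}\label{sec:counting}

Let $\cL$ have parameter $x$ and weight function $w$. For every point $P$ of $\cP$ we define
\[
y(P)=w(P^\perp)+q^{d+e-2}\,w(P)\;.
\]

\begin{lemma}\label{counts}
Let $\pi$ be a generator.
\begin{itemize}
\item[(i)] If $\pi\notin\cL$, then $\pi$ has exactly $x$ neighbours in $\cL$.
\item[(ii)] If $\pi\notin\cL$ and $P\in\pi$, then exactly $y(P)$ of these neighbours pass through $P$.
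\item[(iii)] $\displaystyle\sum_{P\in\pi}y(P)=[d-1]\,x+q^{d-1}(q^{e-1}+1)\,\bm{\chi}_\pi$.
\end{itemize}
\end{lemma}
\begin{proof}
The number of elements of $\cL$ in any set of generators is the sum of $w(\sigma)$ over that set. Note that $w(\pi)=0$ in (i) and (ii).

(i) A point outside $\pi$ lies on one neighbour of $\pi$, and a point of $\pi$ lies on $q^e[d-1]$ neighbours. So the required number is $w(\cP\setminus\pi)+q^e[d-1]\,w(\pi)=x$.

(ii) The neighbours of $\pi$ through $P$ are contained in $P^\perp$. They cover each point of $P^\perp\setminus\pi$ once and each point of $\pi\setminus\{P\}$ exactly $q^e[d-2]$ times. They cover $P$ itself $q^e[d-1]=q^e[d-2]+q^{d+e-2}$ times. So the required number is
\[
w(P^\perp\setminus\pi)+q^e[d-2]\,w(\pi)+q^{d+e-2}\,w(P)=y(P)\;.
\]

(iii) A point $R$ belongs to $P^\perp$ for $[d-1]$ points $P\in\pi$ if $R\notin\pi$, and for all $[d]=[d-1]+q^{d-1}$ points $P\in\pi$ if $R\in\pi$. Hence
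\[
\sum_{P\in\pi}y(P)=[d-1]\,w(\cP)+q^{d-1}\,w(\pi)+q^{d+e-2}\,w(\pi)\;.\qedhere
\]
\end{proof}

\section{Classification results}\label{sec:classification}

Two lemmata precede the classification theorem. The first gives both the bound on $x$ and the structure in case of equality.

\begin{lemma}\label{nopencil}
Let $\cL$ be a non-empty set of degree one with parameter $x\leq q^{e-1}+1$ that contains no point-pencil, and let $X$ be the union of its elements. Then $x=q^{e-1}+1$ and $e\geq1$, and every generator not in $\cL$ meets $X$ in precisely a $(d-2)$-space.
\end{lemma}
\begin{proof}
Every point $P$ lies on a generator not in $\cL$, so $0\leq y(P)\leq x$ by Lemma~\ref{counts}(i) and (ii). For any $\pi\in\cL$, Lemma~\ref{counts}(iii) now gives
\[
[d]\,x\;\geq\;\sum_{P\in\pi}y(P)\;=\;[d-1]\,x+q^{d-1}(q^{e-1}+1)\;\geq\;[d]\,x\;.
\]
Hence $x=q^{e-1}+1$, and $y(P)=x$ for every point $P$ of $X$. As $x$ is an integer by Lemma~\ref{counts}(i), we have $e\geq1$.

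Let $\tau\notin\cL$ be a generator. Since $x>0$, it has a neighbour $\sigma\in\cL$. The $[d-1]$ points of $\sigma\cap\tau$ lie in $X$, so they already account for the whole sum $\sum_{P\in\tau}y(P)=[d-1]\,x$. As $y$ is non-negative, it vanishes on the other points of $\tau$, which are therefore not in $X$.
\end{proof}

For the second lemma we work with the vectors of $V$. Let $\beta$ be the Hermitian or symplectic form defining $\cP$, or the bilinear form $Q(u+v)-Q(u)-Q(v)$ if $\cP$ is defined by a quadratic form $Q$. We have $\beta(v,u)=\varepsilon\overline{\beta(u,v)}$, where $\varepsilon=\pm1$ and the bar is the involution of $\F_q$ in the Hermitian case and the identity otherwise. A vector is \emph{singular} if it is zero or spans a point of $\cP$.

If $A$ and $B$ are disjoint generators, then no non-zero vector of one is orthogonal to the other, by maximality. So $\beta$ is a non-degenerate pairing between $A$ and $B$. In particular, for independent $a_1,a_2\in A$ there is a vector $b\in B$ with any prescribed values of $\beta(a_1,b)$ and $\beta(a_2,b)$. Furthermore $V=A\oplus B\oplus Z$, where $Z$ is the orthogonal complement of $A\oplus B$. Again by maximality, $Z$ contains no non-zero singular vector.

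\begin{lemma}\label{span}
Let $X$ be a set of singular vectors that contains two disjoint generators $A$ and $B$, and that contains the sum of any two of its elements that are orthogonal. Let $Z$ be as above.
\begin{itemize}
\item[(i)] For $z\in Z$ and $c\in\F_q\setminus\{0\}$, the set
\[
T(c,z)=\{a+b+z\mid a\in A,\ b\in B,\ \beta(a,b)=c\}
\]
is contained in $X$ or disjoint to $X$.
\item[(ii)] All singular vectors of $A\oplus B$ belong to $X$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $a+b+z\in X\cap T(c,z)$. If $b'\in B$ and $\beta(a,b')=c$, then $b'-b\in X$ is orthogonal to $a+b+z$, so $a+b'+z\in X$. Thus, within $T(c,z)$, we can change the $B$-component without leaving $X$, and likewise the $A$-component.

Now take any $a'+b'+z\in T(c,z)$. If $a$ and $a'$ are independent, choose $b''\in B$ with $\beta(a,b'')=\beta(a',b'')=c$. The steps
\[
(a,b)\to(a,b'')\to(a',b'')\to(a',b')
\]
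show that $a'+b'+z\in X$. If $a$ and $a'$ are dependent, apply this twice, passing through an element of $T(c,z)$ whose $A$-component is not a multiple of $a$. Such an element exists because $d\geq2$.

(ii) Let $v=a+b$ be singular, with $a\in A$ and $b\in B$, and put $c=\beta(a,b)$. If $c=0$, then $v\in X$ by assumption. This settles the quadrics, for which $c=Q(v)=0$.

So let $c\neq0$, with $\beta$ Hermitian or symplectic. By (i) it suffices to find one element of $X$ in $T(c,0)$. Choose $\lambda\in\F_q$ with $\lambda+\overline{\lambda}=1$: the trace is surjective in the Hermitian case, and $\lambda=\frac12$ works in the symplectic case. Take independent $a_1,a_2\in A$, and take $b_1,b_2\in B$ with
\[
\beta(a_1,b_1)=\beta(a_2,b_2)=0,\qquad\beta(a_1,b_2)=\lambda c,\qquad\beta(a_2,b_1)=\overline{\lambda}c\;.
\]
Then $a_1+b_1$ and $a_2+b_2$ belong to $X$, and
\[
\beta(a_1+b_1,a_2+b_2)=\lambda(c+\varepsilon\overline{c})=\lambda\,\beta(v,v)=0\;.
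\]
So their sum is in $X$. It is also in $T(c,0)$, since $\beta(a_1+a_2,b_1+b_2)=(\lambda+\overline{\lambda})c=c$.
\end{proof}

We can now prove~\cite[Theorem 6.7]{drss}, together with its extension~\cite[Theorem 5.5]{dh}.

\begin{theorem}\label{main}
Let $\cP$ be a finite classical polar space over $\F_q$ of rank $d\geq2$ with parameter $e$, and let $\cL$ be a Cameron-Liebler set of $\cP$ with parameter $x\leq q^{e-1}+1$. Suppose that $\cP$ is of type I or, more generally, that $\cL$ has degree one. Then one of the following holds.
\begin{itemize}
\item[(a)] There are $x$ pairwise non-collinear points such that $\cL$ is the union of their point-pencils.
\item[(b)] We have $x=q^{e-1}+1$, and $\cL$ consists of the generators of one of the embedded polar spaces of rank $d$ with parameter $e-1$ in Example~\ref{embedded}.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{weights}, $\cL$ has a weight function $w$. We use induction on $|\cL|$; the empty set satisfies (a).

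Suppose that $\cL$ contains the point-pencil with vertex $P$, and let $\cL'$ be the rest of $\cL$. Lowering $w(P)$ by one gives a weight function for $\cL'$, whose parameter is $x-1<q^{e-1}+1$. So $\cL'$ satisfies (a). None of its $x-1$ vertices lies in $P^\perp$, since no element of $\cL'$ contains $P$. Hence $\cL$ satisfies (a).

Now suppose that $\cL$ is non-empty and contains no point-pencil. Let $X$ be the union of its elements, regarded as a set of vectors. By Lemma~\ref{nopencil} we have $e\geq1$ and $x=q^{e-1}+1$, and every generator contained in $X$ belongs to $\cL$. Moreover,
\[
|\cL|=(q^{e-1}+1)\prod_{i=0}^{d-2}(q^{e+i}+1)=\prod_{i=0}^{d-1}(q^{e-1+i}+1)
\]
is the number of generators of a polar space of rank $d$ with parameter $e-1$. To prove (b) it therefore suffices to show that $X$ contains one of the sections in Example~\ref{embedded}.

Two orthogonal vectors of $X$ lie in a common generator. This generator meets $X$ in a subspace by Lemma~\ref{nopencil}, so their sum is in $X$. Also, any $A\in\cL$ is disjoint to $(x-1)\kappa>0$ elements of $\cL$; let $B$ be one of them. Thus Lemma~\ref{span} applies, and $X$ contains all singular vectors of $A\oplus B$.
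\begin{itemize}
\item If $\cP=\cW(2d-1,q)$, $q$ odd, then $A\oplus B=V$. So $\cL$ contains every generator, contradicting the assumption that it contains no point-pencil.
\item If $\cP=\cQ(2d,q)$ or $\cP=\cH(2d,q)$, then $A\oplus B$ is a hyperplane. It meets $\cP$ in a $\cQ^+(2d-1,q)$ or an $\cH(2d-1,q)$, respectively, as required.
\item If $\cP=\cQ^-(2d+1,q)$, then $A\oplus B$ meets $\cP$ in a $\cQ^+(2d-1,q)$, which has fewer than $|\cL|$ generators. So $X$ contains a vector $a+b+z$ with $z\neq0$. Put $c=-Q(z)\neq0$. The singular vectors with $Z$-component $z$ are exactly the elements of $T(c,z)$, so by Lemma~\ref{span}(i) they all lie in $X$. As $X$ is closed under scalar multiplication, it contains all singular vectors of the hyperplane $A\oplus B\oplus\langle z\rangle$, and these form a $\cQ(2d,q)$.\qedhere
\end{itemize}
\end{proof}

\subsection*{Summary}

Table~\ref{comparison} sets the steps above beside those of the original proof. Lemma~\ref{counts}(i) is a special case of~\cite[Lemma 4.9]{drss}, and for $\pi\in\cL$ Lemma~\ref{counts}(iii) is a rescaled form of the count that opens the proof of~\cite[Theorem 6.7]{drss}. It is the use of the same identity for $\pi\notin\cL$ that yields the structure in case of equality.

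\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Step in~\cite{drss} & Replaced by\\\hline\hline
Intersection numbers in all dimensions (Lemma 4.9) & Lemma~\ref{counts}(i)\\\hline
Inductive count of intersections through a point (Lemma 6.5) & Lemma~\ref{counts}(ii)\\\hline
Summations by the $q$-binomial theorem (proof of Theorem 6.7) & Lemma~\ref{counts}(iii)\\\hline
The theorem of~\cite{dd}, with Tits' classification (Theorem 6.6) & Lemmata~\ref{nopencil} and~\ref{span}\\\hline
\end{tabular}
\caption{The steps of the two proofs.}\label{comparison}
\end{table}

\end{document}
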